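# Whitney-type theorems for frame matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Funk described the biased graphs that have the same frame matroid as a given 3-connected *almost balanced* biased graph. We remove the hypothesis "almost balanced". Suppose two biased graphs, one of them 3-connected, have the same 3-connected nongraphic frame matroid. We prove that they agree at all but a bounded number of vertices, unless one of them is a ring of balanced pieces, and we describe the representations of rings. For vertically 5-connected matroids of rank at least 14 we obtain an exact analogue of Whitney's theorem, with three operations and a sharp bound of six representations up to roll-ups.

## 1. Introduction

A *biased graph* is a graph with a set of cycles, called *balanced*, such that no theta subgraph contains exactly two balanced cycles. Loops count as cycles, and edges that are not loops are *links*. A subgraph or edge set is *balanced* if all its cycles are. The *frame matroid* [12] has rank function
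$$r(X)=|V(X)|-b(X),$$
where $b(X)$ counts the balanced components of the subgraph formed by $X$.

**Throughout, $M$ is a simple, 3-connected, nongraphic frame matroid with ground set $E$ and rank $n\ge4$.**

A *representation* is a biased graph on $E$, without isolated vertices, whose frame matroid is $M$. The *star* $\delta(v)$ is the set of edges at $v$, including loops. A representation is determined by its stars, because a cycle is balanced exactly when it is a circuit. Let $d(G,H)$ be the number of stars of $G$ that are not stars of $H$.

A *balancing vertex*, a *blocking pair* and a *balancing set* are respectively a vertex, a pair of vertices and a set of edges whose deletion leaves a balanced graph. We call $G$ *almost balanced* at $u$ if $G-u$ is balanced once its loops are deleted. *Unrolling* at $u$ then replaces each loop at a vertex $v\ne u$ by a link $uv$. With the appropriate bias this preserves the matroid [4, Proposition 2.2]. The inverse operation is a *roll-up*.

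### Previous results

- Slilaty [9] proved that a 3-connected representation is unique if it has three disjoint unbalanced cycles, at most one of them a loop.
- Chen, DeVos, Funk and Pivotto [3] classified the biased graphs whose frame matroids are graphic.
- DeVos and Funk [4] treated 3-connected almost balanced representations $G$. Every other representation is a roll-up of $G$, or comes from a pair of biased graphs on at most six vertices by substituting graphic pieces. They deduced that there are at most 27 representations up to roll-ups, and only one if $M$ is 4-connected.

There is related work on bicircular matroids [10] and on frameworks of quasi-graphic matroids [1, 2]. Funk and Mayhew have announced work in progress on a rough structure for representations of large frame matroids [5]. I know of no published description of the representations of general frame matroids, even under high connectivity.

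### New results

A biased graph is a *ring of length* $m\ge4$ if its vertex set is $V_1\cup\dots\cup V_m$, with indices modulo $m$, where

- every edge has its ends in some $V_i$,
- nonconsecutive sets $V_i$ are disjoint, and
- each *joint* $J_i=V_{i-1}\cap V_i$ is a blocking pair.

**Theorem 1.** *For each $m\ge4$ there is a constant $c(m)=O(m^2)$ with the following property. If $G$ is a 3-connected representation of $M$ and $H$ is any representation, then either $d(G,H)\le c(m)$, or one of $G,H$ is a ring of length $m$.*

In the setting of [4], the 3-connectivity of $M$ is automatic after simplification. So Theorem 1 extends their conclusion, that two representations differ only in a bounded core, beyond almost balanced graphs. The constant is large, and in the almost balanced case their description is finer.

The next two theorems treat the two outcomes.

**Theorem 2.** *Let the representation $G$ be a ring of length $5q$, with $q\ge5$. Then $G$ is the union of 2-connected balanced subgraphs $A_1,\dots,A_q$, with each $C_i=A_{i-1}\cap A_i$ a cycle, that have the following property. Given a representation $H$, form $\widehat H$ from disjoint copies of the graphs $H[A_i]$ by identifying the two copies of each $H[C_i]$. Then one of these holds.*

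1. *$H=\widehat H$, and every $H[A_i]$ is balanced.*
2. *$H=\widehat H$, and every $H[A_i]$ is balanced once its loops are deleted.*
3. *Some vertex lies in every $H[C_i]$. Either $H=\widehat H$ and all but one or two consecutive $H[A_i]$ are balanced, or all are balanced and $H$ arises from $\widehat H$ by identifying two vertices.*

Here $H[A_i]$ is the subgraph of $H$ formed by the edges of $A_i$. If it is balanced, it arises from $A_i$ by Whitney twists [11]. In case 2 it is a roll-up of such a graph. The exceptional pieces in case 3 have graphic frame matroids, so they are covered by [3].

**Theorem 3.** *If $G$ is a 3-connected representation and $k\ge3$, then at most $n^k(|E|+1)^{2k^2}$ representations $H$ satisfy $d(G,H)\le k$. If $M$ is vertically 4-connected, then any two representations satisfy $d(G,H)\le c(4)$, so $M$ has only polynomially many representations.*

For the exact theorem we need two more operations. Let $\Gamma$ be a graph with distinct vertices $t_1,\dots,t_4$. A *$13|24$-linkage* is the union of a $t_1$–$t_3$ path and a disjoint $t_2$–$t_4$ path, and similarly for $14|23$.

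- **Re-pinch.** Form $G$ by identifying $t_1$ with $t_2$ and $t_3$ with $t_4$. Form $H$ by identifying $t_1$ with $t_3$ and $t_2$ with $t_4$. In both, add the same set $P$ of extra links between the two new vertices. In both, a cycle is balanced exactly when it is a cycle of $\Gamma$ or belongs to a fixed set $\mathcal L$ of $14|23$-linkages.
- **Swap.** Form $G$ by identifying $t_1$ with $t_2$ and adding an edge $e=t_3t_4$. Form $H$ by identifying $t_3$ with $t_4$ and adding $e=t_1t_2$. In both, a cycle is balanced exactly when it is a cycle of $\Gamma$, or consists of $e$ and a member of a fixed set $\mathcal L$ of $13|24$- and $14|23$-linkages.

Two biased graphs of these forms *differ by* a re-pinch or a swap. The re-pinch is analogous to the Lovász flip for even-cycle matroids (see [6]).

**Theorem 4.** *Re-pinches and swaps preserve the frame matroid. Conversely, let $M$ be vertically 5-connected with $n\ge14$.*

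1. *If $M$ has an almost balanced representation, then any two representations are related by roll-ups and unrollings.*
2. *Otherwise any two distinct representations differ by one re-pinch or one swap, and $M$ has at most six representations.*

Section 7 shows that the ring outcome is necessary, that six is attained at arbitrarily high connectivity, and that no constant bound holds for vertically 4-connected matroids.

## 2. Preliminaries

Matroid terminology follows [7]. An *attachment* of $X\subseteq E$ is a vertex meeting both $X$ and $E\setminus X$. If $X$ has $s$ attachments, then
$$\lambda(X):=r(X)+r(E\setminus X)-n=s-b(X)-b(E\setminus X).$$
The matroid is *vertically $t$-connected* if $\lambda(X)\ge t-1$ whenever neither $X$ nor $E\setminus X$ spans. Our standing assumption gives this for $t=3$. A set that is balanced, or misses a vertex, does not span.

Every representation is connected and unbalanced, and has $n$ vertices. Its loops and 2-cycles are unbalanced. If $M$ is vertically $t$-connected and $n\ge t$, every representation is $(t-1)$-connected. The following facts also come directly from the rank formula.

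- **(P1)** If $M$ is vertically $t$-connected, a balanced set containing a star has at least $t$ attachments.
- **(P2)** A subgraph is balanced if the fundamental cycles of a maximal forest are balanced. Hence two balanced subgraphs with connected intersection have balanced union.
- **(P3)** The links from a vertex $u$ to a connected balanced subgraph $K$ avoiding $u$ fall into *classes*, namely their parallel classes in $M/E(K)$. Two such links and a path in $K$ form a balanced cycle exactly when they lie in the same class.
- **(P4)** If $M|X$ is connected, then $X$ forms a connected subgraph in every representation. A circuit has no vertex of degree one.
- **(P5)** The complement of a star is a proper flat. So if a set of rank $n-1$ avoids a star of $G$ and a star of $H$, these stars are equal.

Given representations $G$ and $H$, identify vertices with equal stars and call them *common*. Let $U\subseteq V(G)$ and $W\subseteq V(H)$ consist of the other vertices, and put
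$$k=|U|=|W|=d(G,H).$$
The links between common vertices form the same graph in $G$ and $H$. Its components are the *lobes*. Any other edge at a common vertex is a loop or a link to $U$ in $G$, and a loop or a link to $W$ in $H$.

Let $U_1$ be the set of $u\in U$ for which $\delta_G(u)$ is a balancing set of $H$, and define $W_1$ symmetrically. Call a vertex $u$ of $G$ *ordinary* if $G-u$ is unbalanced and $M\backslash\delta_G(u)$ is connected. Otherwise call it *singular*. The first lemma is Slilaty's argument [9].

**Lemma 2.1.** *Every ordinary vertex of $U$ lies in $U_1$.*

*Proof.* The set $E\setminus\delta_G(u)$ has rank $n-1$ and is connected in $H$ by (P4). If it were unbalanced in $H$, it would miss a vertex, and $u$ would be common by (P5). ∎

**Lemma 2.2.** *A cycle of $G$ containing $j$ vertices of $U$ meets at most $\max(2j,1)$ of the stars $\delta_H(w)$ with $w\in W$. If $|W_1|\ge2$, every unbalanced cycle of $G$ contains at least $|W_1|/2$ vertices of $U$.*

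*Proof.* A link of $G$ with $i$ ends in $U$ has at most $i$ ends in $W$ in $H$. Summing over the cycle gives the bound $2j$. A loop of $G$ has at most two ends in $W$, and at most one if it is at a common vertex. Finally, an unbalanced cycle meets every balancing set. ∎

The next lemma is a variant of [4, Lemma 3.5].

**Lemma 2.3.** *If $G$ is 3-connected and $u$ is singular, then one of the following holds.*

- *(a) $G-u$ is balanced.*
- *(b) $G-u$ becomes balanced on deleting one loop.*
- *(c) The edges of $G-u$ split into two connected balanced subgraphs $X,Y$ that meet in exactly two vertices $x,y$.*

*In case (c), $\{u,x\}$ and $\{u,y\}$ are blocking pairs, and $r(X)+r(Y)=n-1$.*

*Proof.* Suppose $G-u$ is unbalanced. Let $X_1,\dots,X_s$, with $s\ge2$, be the components of its matroid, and let $\beta$ of them be balanced. The bipartite incidence graph between the $X_i$ and the vertices of $G-u$ is connected. It has $n-1+s$ nodes and $\sum|V(X_i)|=n-1+\beta$ edges. So $\beta\ge s-1$.

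If $\beta=s-1$, the incidence graph is a tree. As $G-u$ is 2-connected, all its links lie in one $X_i$. Each other component is an unbalanced loop, so (b) holds.

If $\beta=s$, there are no loops and the incidence graph has exactly one cycle. By 2-connectivity this cycle contains every $X_i$. Take $X=X_1$ and $Y=X_2\cup\dots\cup X_s$. ∎

## 3. Proof of Theorem 1

If few vertices are singular, Lemmas 2.1 and 2.2 force every unbalanced cycle of $H$ to contain almost half of $W$. We first show that this happens only in a ring.

**Lemma 3.1.** *Let $m\ge4$, $t=2m+100$ and $\ell\ge2500t$. Let $G$ be any representation. Suppose that $S\subseteq V(G)$ satisfies $|S|\le2.05\ell$, and that every unbalanced cycle contains at least $\ell$ vertices of $S$. Then $G$ is a ring of length $m$.*

*Proof.* The *weight* of a subgraph is its number of vertices in $S$. Give each edge length equal to half its number of ends in $S$, so that the length of a cycle is its weight. By increasing $\ell$, we may assume that a shortest unbalanced cycle $Z$ has length $\ell$. Let $z_i$, for $i\in\mathbb Z_\ell$, be its vertices in $S$, in order.

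Distances between vertices of $Z$ are attained along $Z$. Otherwise some path meeting $Z$ only at its ends would be shorter than both arcs between those ends. The two new cycles would be balanced, contrary to the theta property.

Let $f(v)$ be the distance from $z_0$ to $v$. It is an integer exactly when $v\in S$, and no integer lies strictly between the values of $f$ at adjacent vertices. Put $L_i=f^{-1}(i)$ for integers $i$. The subgraph $G_{\rm in}$ induced by $f\le\ell/2-3t$ is balanced by (P2), since the fundamental cycles of a shortest-path tree have length less than $\ell$.

A *window* is a set $\{a,\dots,a+t-1\}$ of integers in $[3t,\ell/2-3t]$. Its *band* is the subgraph induced by $a\le f\le a+t-1$.

Consider a band of weight at most $5t$. The vertices $z_a$ and $z_{-a}$ are at distance at least $6t$, so they lie in different components $K^+$ and $K^-$ of the band. Each of these contains an arc of $Z$, and so meets every level of the window.

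Suppose $K^+$ meets levels $i$ and $j\ge i+2$ in one vertex each. The part of $K^+$ with $i\le f\le j$ is then balanced, has at most two attachments, and contains the star of $z_{i+1}$. This contradicts (P1). So each of $K^+,K^-$ meets at most two levels in a single vertex. It follows that *every* band has weight at least $4t-4\ge3.96t$.

There are at least $0.3\ell/t-4$ disjoint windows below $0.3\ell$. Their bands have total weight at least $1.18\ell$. So the subgraph $G_{\rm out}$ induced by $f\ge0.3\ell$ has weight at most $0.87\ell$, and is therefore balanced.

The interval $[0.3\ell,\ell/2-3t]$ contains at least $0.2\ell/t-5\ge0.198\ell/t$ disjoint windows. Fix one whose band has weight at most $4.5t$. Call one of its levels *good* if it consists of two vertices of $K^+$ and two of $K^-$. Apart from at most four exceptions, levels that are not good have at least five vertices. If $g$ levels are good, then $4.5t\ge5t-20-g$, so $g\ge m$.

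Choose good levels $i_1<\dots<i_m$ and put $J_j=L_{i_j}\cap K^+$. The graph $G-J_j$ is the union of
$$(G[f\le i_j]-J_j)\cup K^-\subseteq G_{\rm in}\qquad\text{and}\qquad(G[f\ge i_j]-J_j)\cup K^-\subseteq G_{\rm out}.$$
Their intersection is $K^-$, so $J_j$ is a blocking pair by (P2). The sets
$$V_j=\{v\in K^+:i_j\le f(v)\le i_{j+1}\}\quad(j<m),$$
$$V_m=V(G)\setminus\{v\in K^+:i_1<f(v)<i_m\}$$
make $G$ a ring. ∎

**Lemma 3.2.** *If $G$ is 3-connected and has no $\ell$ disjoint blocking pairs, then it has at most $7+2\ell+8\binom{2\ell}{2}$ singular vertices.*

*Proof.* We use the following observation.

**(N)** If $p,p'$ are balancing vertices of a biased graph and $Z$ is an unbalanced cycle, then no path avoiding $p,p'$ joins different components of $Z-\{p,p'\}$.

Indeed, a minimal such path would give a theta in which one new cycle misses $p$ and the other misses $p'$.

We count the three types in Lemma 2.3. There is at most one vertex of type (a). If $p,p'$ were both balancing, the edges meeting a component of $G-\{p,p'\}$ would be balanced by (P2), contrary to (P1).

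If type (b) occurs, $G$ has at most two loops. For each loop $e$, the graph $G\backslash e$ is 3-connected, and it is unbalanced because $e$ is not a coloop. By (N) it has at most three balancing vertices. So at most six vertices have type (b).

Let $N$ be the union of a maximal family of disjoint blocking pairs, so $|N|<2\ell$. If $u\notin N$ has type (c), its vertices $x,y$ lie in $N$. It therefore suffices to show that no pair $\{x,y\}$ arises from nine vertices.

Suppose one does. We may assume that $G-y$ is unbalanced. The nine vertices are balancing in $G-y$. Label them $u_1,\dots,u_9$ in order along an unbalanced cycle $Z$ of $G-y$. We apply (N) in $G-y$.

Let $R$ be the component of $G-\{y,u_1,u_5\}$ containing $u_3$, and $R'$ the component of $G-\{y,u_5,u_9\}$ containing $u_7$. By (N), $u_9\notin R$ and $u_3\notin R'$, so $R$ and $R'$ are disjoint. By symmetry assume $x\notin R$, and put $u=u_3$.

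The subgraph $F$ induced by $R\cup\{y\}$ avoids the blocking pair $\{u_1,x\}$, so it is balanced. It contains $\delta(u)$, by (N) applied to $u_2,u_4$.

Every component $Q$ of $R-u$ is adjacent to $y$. Otherwise 3-connectivity makes $Q$ adjacent to all of $u_1,u_3,u_5$. Then (N) for $u_2,u_5$ gives $u_2\in Q$, and (N) for $u_1,u_4$ gives $u_4\in Q$. This contradicts (N) for $u_1,u_3$.

Take $X,Y$ from Lemma 2.3(c) for $u$. Each $Q$ avoids $x$ and $y$, so the edges of $G-u$ meeting $Q$ lie all in $X$ or all in $Y$. Split $\delta(u)$ into $D_X$ and $D_Y$ accordingly, putting any edge $uy$ in $D_X$.

The components assigned to $X$, together with $y$, form a connected subgraph of the balanced graph $F$. Hence $r(X\cup D_X)\le r(X)+1$, and likewise for $Y$. So neither $X\cup D_X$ nor $Y\cup D_Y$ spans, and $\lambda(X\cup D_X)\le1$. This is a contradiction. ∎

*Proof of Theorem 1.* Put $\ell=2500(2m+100)$, let $s$ be the bound in Lemma 3.2, and put $c(m)=41s$.

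If $G$ has $\ell$ disjoint blocking pairs, apply Lemma 3.1 with $S$ their union. Otherwise $|U_1|\ge k-s$ by Lemmas 2.1 and 3.2. Suppose $k>41s$. By Lemma 2.2, every unbalanced cycle of $H$ contains at least $\ell'=(k-s)/2\ge\ell$ vertices of $W$. Also $|W|=k\le2.05\ell'$. So $H$ is a ring of length $m$ by Lemma 3.1. ∎

## 4. Proof of Theorem 2

**The subgraphs $A_i$.** For $2\le j-i\le5$, let $\Sigma(i,j)$ be the subgraph induced by $V_i\cup\dots\cup V_{j-1}$, without any edges inside $J_i$ or $J_j$. Both it and its complement avoid a joint, so both are balanced. If it has $c$ components, its edge set has $\lambda\le3-c$. Hence it is connected.

No vertex $z$ meets all $J_i$–$J_j$ paths in $\Sigma(i,j)$. Otherwise $\{z\}\cup J_{j+2}$ would split $E$ into two parts, one avoiding $J_{j+1}$ and the other avoiding $J_{j+3}$. This would give $\lambda\le1$.

Join the two vertices of $J_{5i}$ by a path in $\Sigma(5i-2,5i)$ and by a path in $\Sigma(5i,5i+2)$. Let $C_i$ be the resulting cycle. Let $A_i$ consist of $\Sigma(5i,5i+5)$, the cycles $C_i$ and $C_{i+1}$, and any edge inside $J_{5i}$.

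The previous paragraph and the 2-connectivity of $G$ show that $A_i$ is 2-connected. The union of any three consecutive $A_i$ avoids a joint, so it is balanced. The cycles $C_i$ are disjoint, and hence mutually skew in $M$. Counting vertices gives
$$\sum_i\bigl(r(A_i)-r(C_i)\bigr)=n.\tag{1}$$

**Counting in $H$.** All the graphs $H[A_i]$ and $H[C_i]$ are connected, by (P4). Let $\alpha$ and $\gamma$ be the numbers of unbalanced ones of each kind.

View the $A_i$ as the nodes of a $q$-cycle and the $C_i$ as its edges. The unbalanced ones form a subgraph of this cycle. So $\alpha\ge\gamma$, with equality only if both are $0$ or both are $q$.

Those containing a given vertex $v$ of $H$ also form a subgraph. Let $a(v)$ be its number of nodes minus its number of edges. If $v$ lies in every $H[C_i]$, call it a *hub*; then $a(v)=0$. Otherwise $a(v)\ge1$, and $a(v)$ is the number of copies of $v$ in $\widehat H$. By (1) and the rank formula,
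$$\sum_v a(v)=n-\alpha+\gamma.\tag{2}$$

Suppose there is a hub. It is unique: paths between two hubs in three different $H[C_i]$ would have a dependent union, contrary to skewness. Two unbalanced connected subgraphs with a common vertex are not skew, so $\gamma\le1$. By (2), either $\alpha=\gamma+1$ and every other vertex has one copy, or $\alpha=\gamma=0$ and there is exactly one extra copy. This is case 3.

Suppose there is no hub. Then (2) gives $\alpha=\gamma$ and $H=\widehat H$. If $\alpha=0$, we have case 1. Otherwise the $H[C_i]$ are unbalanced, and they are disjoint by skewness.

To obtain case 2, suppose that $H[A_i]$ contains an unbalanced cycle $Z$ that is not a loop. Take two disjoint minimal paths from $Z$ to $H[C_{i-1}]\cup H[C_{i+2}]$, ending at $x$ and $y$. They lie in $H[A_{i-1}\cup A_i\cup A_{i+1}]$, whose matroid is graphic. We find a $U_{2,4}$-minor there, which is a contradiction.

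If $x$ and $y$ lie in different circuits, delete and contract to get an unbalanced 2-cycle with an unbalanced loop at each vertex. This represents $U_{2,4}$.

If they lie in the same circuit, contract it to a three-element circuit on $\{x,y\}$. The cycle $Z$ with its two paths can be reduced to a loop at $x$, to a loop at $y$, or to a link $xy$ through either arc of $Z$. Each element of the circuit is parallel to at most one of these four choices; for the two links this is the theta property. A remaining choice gives $U_{2,4}$. ∎

## 5. Proof of Theorem 3

We may assume $k\le n$. In this section only, enlarge $U$ and $W$ by common vertices until both have size $k$. There are at most $n^k$ choices of $U$. Fix one.

Contract a fixed spanning tree of each lobe and discard the resulting balanced loops. This gives a matroid $M'$ depending only on $G$ and $U$. It turns $H$ into a biased graph $H'$ in which the lobes are pairwise nonadjacent vertices.

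For $w\in W$, take a minimal tree of $H'-w$ containing $W\setminus\{w\}$. No lobe is a leaf, so it has at most $2k-4$ edges. If $H'-w$ is unbalanced, (P2) lets us add at most two edges to make this subgraph unbalanced and keep it connected. Call the resulting edge set $Y_w$. We show that the sets $Y_w$ determine $H$, which proves the bound.

Consider an edge that meets no lobe, or meets a lobe in $V(Y_w)$. It avoids $w$ exactly when $Y_w$ spans it in $M'$.

Now let $x$ be a lobe outside $V(Y_w)$, and let $g,g'$ be edges at $x$ that are not parallel in $M'$. By the rank formula,
$$r_{M'}(Y_w\cup\{g,g'\})\le r_{M'}(Y_w)+1\iff g\text{ and }g'\text{ both avoid }w.$$
So we can tell whether at least two parallel classes at $x$ avoid $w$. If they do, we know which edges at $x$ go to $w$.

Suppose they do not. As $H$ is 2-connected, exactly one class avoids $w$, and it goes to another vertex $w'\in W$. As $G$ is 3-connected, there are at least three classes at $x$. Hence at least two avoid $w'$, so the class going to $w'$ is already known. All the other classes go to $w$. Thus $H$ is determined.

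Finally, in a ring the edges inside $V_1\cup V_2$ form a balanced set with balanced complement and at most four attachments. This set has $\lambda\le2$. So if $M$ is vertically 4-connected, every representation is 3-connected and none is a ring. Now apply Theorem 1. ∎

## 6. Proof of Theorem 4

### The operations preserve the matroid

Identifying two vertices of a graph $\Gamma$, with only the cycles of $\Gamma$ balanced, gives a biased graph with frame matroid $M(\Gamma)$ [4, Section 2.1]. It is called a *pinch*.

In a swap, both matroids therefore restrict to $M(\Gamma)$. A set spans a new edge when that edge closes a balanced cycle or has both ends in unbalanced components. So in both matroids, $X\subseteq E(\Gamma)$ spans $e$ exactly when it contains a member of $\mathcal L$ or connects all four $t_i$ in $\Gamma$. The matroids are equal.

In a re-pinch, we count the balanced components of the spanning subgraph with edge set $X$. Only the components containing the two new vertices matter. Let $\pi$ be the partition of the $t_i$ given by the components of $X\setminus P$ in $\Gamma$, and put $s=4-|\pi|+|X\cap P|$.

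In both graphs the count is two if $s=0$, one if $s=1$, and zero if $s\ge2$, with one exception. If $\pi=14|23$ and $X\cap P=\emptyset$, there is a single component, and in both graphs it is balanced exactly when all its $14|23$-linkages lie in $\mathcal L$. So the rank functions agree.

### Bounding the number of changed vertices

From now on $M$ is vertically 5-connected and $n\ge14$. Every representation is 4-connected. Every balancing set $D$ has rank at least five, since $\lambda(D)\le r(D)-1$.

Call $u$ *special* if $G-u$ can be made balanced by deleting at most one edge. Every singular vertex is special: in Lemma 2.3(c), the 3-connectivity of $G-u$ forces $X$ or $Y$ to be a single link.

**Lemma 6.1.** *A representation has at most one special vertex. Hence $|U_1|,|W_1|\ge k-1$.*

*Proof.* Suppose $(G-u)\backslash D$ and $(G-v)\backslash D'$ are balanced, where $u\ne v$ and $|D|,|D'|\le1$. Let $Q$ be a largest component of $(G-\{u,v\})\backslash(D\cup D')$. Let $X$ consist of the edges meeting $Q$ that are not in $D\cup D'$. It is balanced by (P2).

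If $Q$ is the only component, then $E\setminus X$ is a balancing set of rank at most four. Otherwise $D\cup D'$ is a 2-edge cut of the 2-connected graph $G-\{u,v\}$. Then $X$ contains a star and has at most four attachments. Both are impossible. ∎

**Lemma 6.2.** *If $G$ has a balancing vertex $u$, then $|U\setminus\{u\}|\le1$.*

*Proof.* Consider the classes of links from $u$ to $G-u$. There are at least three, since otherwise $G$ is a pinch and $M$ is graphic. For each class $A$, the set $\delta(u)\setminus A$ is balancing, so it meets at least four vertices besides $u$.

Let $v\in U\setminus\{u\}$. It is ordinary by Lemma 6.1, so $M\backslash\delta(v)$ is graphic by Lemma 2.1.

Suppose three links from distinct classes go to distinct vertices of $G-\{u,v\}$. This graph is 2-connected, so it has a triangle minor rooted at those three vertices. Contracting two of the three links then gives $U_{2,4}$, a contradiction.

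By König's theorem, the links from $u$ to $G-\{u,v\}$ are therefore covered by two objects, each a class or a vertex. By the first paragraph both are classes, say $A$ and $A'$. So every other class is a single link $uv$.

A second vertex $v'\in U\setminus\{u\}$ would likewise give a class consisting of a link $uv'$. This must be one of the two, say $A'$. Then $\delta(u)\setminus A$ meets only $u,v,v'$, a contradiction. ∎

**Lemma 6.3.** *We have $k\le3$.*

*Proof.* Suppose $k\ge4$. By Lemma 6.2, neither graph has a balancing vertex. By Lemma 2.2, every unbalanced cycle of either graph contains at least two noncommon vertices. So there are no loops, and by (P2) the edges meeting any lobe form a balanced set. By (P1), every lobe has at least five neighbours.

If there is a lobe, call it $K$ and put $\varepsilon=0$. Otherwise let $K$ be a single vertex and put $\varepsilon=1$. Let $\omega(v)$ be the least number of vertices of $U\setminus K$ on a path of $G$ from $K$ to $v$. Extend a spanning tree of $K$ to a spanning tree $S$ of $G$ whose paths attain these minima.

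Call an edge *bad* if its fundamental cycle is unbalanced. Let $j$ be the minimum of $\omega(x)+\omega(y)$ over bad edges $xy$. Lemma 2.2 gives $|W_1|\le2(j+\varepsilon)$.

For $1\le i\le j/2$, no edge having an end with $\omega<i$ is bad. These edges form a balanced set whose attachments are vertices of $U$ with $\omega=i$. By (P1) there are at least five such vertices.

If $j$ is odd, at least two vertices of $U$ have $\omega>j/2$. Otherwise, by 2-connectivity, only one vertex of $G$ would have $\omega>j/2$. It would meet every bad edge, and so be balancing. Hence
$$\lfloor5j/2\rfloor+\varepsilon\le k\le|W_1|+1\le2j+2\varepsilon+1.$$
If $\varepsilon=1$, this gives $j\le5$ and $n=k\le13$, a contradiction. So $\varepsilon=0$, and $(j,k)$ is $(2,5)$ or $(3,7)$. In both cases $K$ has exactly five neighbours in $G$, and $|W_1|=k-1$.

The vertex $w\in W\setminus W_1$ is special but not balancing. Choose $e$ so that $(H-w)\backslash e$ is balanced, and let $Y$ be its edge set. Then $M|Y$ is connected of rank $n-2$, and $Y\cup\{e\}$ has rank $n-1$. By (P5), $Y\cup\{e\}$ meets every vertex of $G$.

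If $G[Y]$ were balanced, it would have $n-1$ vertices and $e$ would be a pendant link, giving $w\in W_1$. So $G[Y]$ misses two vertices $a,a'$, and $e=aa'$. Every other edge of $G$ at $a$ or $a'$ lies in $\delta_H(w)$. Both $a$ and $a'$ lie in $U$, because a common vertex with such a star would have at most two neighbours in $H$.

The lobe $K$ is not adjacent to both $a$ and $a'$. Otherwise an $a$–$a'$ path through $K$, which is independent, would be an unbalanced cycle of $H$ with only one noncommon vertex.

So $k=7$, and we may name the two vertices of $U$ not adjacent to $K$ as $a$ and $v$. Every lobe has at least five neighbours, so every vertex other than $a,v$ has $\omega\le1$. Thus $S-\{a,v\}$ is a spanning tree of $G-\{a,v\}$, and this graph has no bad edge.

As $G-v$ is unbalanced, two edges at $a$ and a path in that tree form an unbalanced cycle. It contains at most three vertices of $U$. Yet it meets $\delta_H(w)$ and all six stars from $W_1$, contrary to Lemma 2.2. ∎

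### Identifying the change

Let $1\le k\le3$. By 4-connectivity there is just one lobe $K$, and it is adjacent to every vertex of $U$ and of $W$. Let $I$ be its set of links. By (P5):

**(∗)** No set of rank $n-1$ avoids both a star from $U$ and a star from $W$.

The set $I$ is balanced. Otherwise choose one edge of $G$ from $K$ to each vertex of $U$. These edges are independent in $M/I$, so in $H$ they go to distinct vertices of $W$. Then $I$ with all but one of them violates (∗). So $r(I)=n-k-1$.

A *terminal* is a parallel class, in $M/I$, of edges outside $I$ that meet $K$. For a terminal $t$, let $\varphi(t)\in U$ be the vertex its edges go to in $G$, with $\varphi(t)=0$ if they are loops. Define $\psi(t)\in W\cup\{0\}$ from $H$ in the same way. There are more than $k$ terminals, since otherwise the edges meeting $K$ would violate (P1). Edges not meeting $K$ are *core edges*.

When there are four terminals, we use the following graph $\Gamma$. Its vertices are those of $K$ together with the terminals. It contains $I$. Each edge in a terminal $t$ joins its end in $K$ to $t$. A core edge that forms a circuit of $M/I$ with two terminals joins those terminals, with one pair chosen if there are several.

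**Case $k=1$.** Both graphs are almost balanced at their noncommon vertex. Unrolling them gives the same graph.

**Case $k=2$.** Write $U=\{u,v\}$. Assign to each terminal $t$ the cells $(x,y)\in U\times W$ with $\varphi(t)\in\{0,x\}$ and $\psi(t)\in\{0,y\}$. By (∗), different terminals receive disjoint sets of cells. So there are three or four terminals.

*Three terminals.* Up to symmetry their $\varphi$-values are $(u,u,v)$ or $(0,u,v)$. In the first form, $G$ is almost balanced at $u$. After unrolling there, we can roll up the class of either terminal at $u$, which gives the second form. In the second form, $G$ is almost balanced at both $u$ and $v$, and we can unroll at either.

So these operations can turn any prescribed terminal $t_1$ into loops, leaving $t_2$ and $t_3$ at different vertices. Do this in both $G$ and $H$. Applying (P5) to $I\cup t_1\cup t_2$ and $I\cup t_1\cup t_3$ shows that the resulting representations are equal.

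*Four terminals.* Each has one cell, so they can be numbered so that $\varphi$ pairs them as $12|34$ and $\psi$ pairs them as $13|24$. Every core edge that is a loop in either graph belongs to $\Gamma$. Let $P$ be the set of core edges outside $\Gamma$. The underlying graphs are then those of a re-pinch. We check the bias in $G$; the check in $H$ is symmetric.

- A cycle of $G$ that is also a cycle of $\Gamma$ uses at most one terminal from each identified pair. It is balanced by (P2) and the definition of $\Gamma$.
- A cycle using an edge of $P$ is unbalanced, by the definition of $P$ and simplicity.
- A cycle that is a path of $\Gamma$ has a vertex of degree one in $H$, so it is not a circuit.
- A $13|24$-linkage is disconnected in $H$, so it is not a circuit.
- A $14|23$-linkage is a cycle in both graphs, so it has the same bias in both.

Thus $G$ and $H$ differ by a re-pinch.

**Case $k=3$.** Since $|U_1|,|W_1|\ge2$, neither graph has a loop at $K$. Choose terminals $t_1\ne t_2$ with $\varphi(t_1)=\varphi(t_2)=u$. They give an unbalanced cycle through $u$ and $K$. Hence
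$$W_1=\{\psi(t_1),\psi(t_2)\}.\tag{3}$$
Let $w$ be the third vertex of $W$. Every other terminal $t$ has $\psi(t)=w$, since otherwise $I\cup t_1\cup t_2\cup t$ violates (∗).

Choose two such terminals $t_3,t_4$. By symmetry, they are the only terminals at the two vertices of $U_1=U\setminus\{u\}$. A fifth terminal would go to $u$ and $w$, contradicting (3) when used in place of $t_2$. So there are exactly four terminals, and they form a basis of $M/I$.

Consider the fundamental circuit of a core edge with respect to this basis. It uses at least two terminals. If it used exactly three, then $G$ would show that they include $t_1,t_2$, and $H$ would show that they include $t_3,t_4$. So it uses two or four.

A core edge using two terminals belongs to $\Gamma$. One using four joins $\varphi(t_3)$ to $\varphi(t_4)$ in $G$, and $\psi(t_1)$ to $\psi(t_2)$ in $H$. There is at most one edge of the second kind. Two of them and a path through $K$ would form a theta in $G-u$ with no balanced cycle, whereas $u\notin U_1$ is special.

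As before, cycles of $G$ that are cycles of $\Gamma$ are balanced. Those that are $t_1$–$t_2$ paths of $\Gamma$ have a vertex of degree one in $H$, and are unbalanced. Since $G$ is not a pinch, there is exactly one edge $e$ of the second kind.

A cycle of $G$ formed by $e$ and a $t_3$–$t_4$ path of $\Gamma$ also has a vertex of degree one in $H$, so it is unbalanced. Every other cycle through $e$ consists of $e$ and a linkage, and is a cycle in both graphs. The same checks apply to $H$. Thus $G$ and $H$ differ by a swap.

### Completing the proof

Suppose $M$ has an almost balanced representation. Unroll it to get $G$ with a balancing vertex $u$. By Lemma 6.2, every $H$ has $k\le2$. If $k=2$, then $u\in U$ and the other vertex of $U$ carries only one terminal. So only roll-ups and unrollings occur. This proves part 1.

Otherwise only re-pinches and swaps occur. Fix $G$. If it has a special vertex $u$, the edge $e$ with $(G-u)\backslash e$ balanced is unique, because two choices would make $G-u$ balanced by (P2). In a swap, $U$ consists of $u$ and the ends of $e$, and this determines $H$. So there is at most one swap.

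Call $U$ *flexible* if it arises from a re-pinch of $G$. A flexible pair is blocking. It gives at most two other representations, one for each other pairing of its terminals.

Any two blocking pairs intersect. Otherwise delete their four vertices and take a component. The edges meeting it are balanced by (P2), contrary to (P1).

Suppose $\{u,v\}$ and $\{u,v'\}$ are distinct flexible pairs. The graph $G-\{u,v'\}$ is balanced and $G-\{u,v,v'\}$ is connected. So one of the two terminals at $v$ is a single link $e=vv'$, and $(G-u)\backslash e$ is balanced. Thus $u$ is the special vertex, and $v,v'$ are the ends of its unique edge $e$.

Hence there are at most two flexible pairs, and at most $1+1+2\cdot2=6$ representations. ∎

## 7. Sharpness

**Rings are necessary.** For $m\ge4$, take vertices $a_i,b_i$ with $i\in\mathbb Z_m$, and let each set $\{a_i,b_i,a_{i+1},b_{i+1}\}$ induce $K_4$. Make the four edges between indices $m$ and $1$ negative. A cycle is balanced if it has an even number of negative edges. This biased graph is 3-connected.

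Its matroid is represented over $\mathbb R$ by $x-y$ for positive edges $xy$ and by $x+y$ for negative ones. Put $d_i=(a_i-b_i)/2$ and $s_i=(a_i+b_i)/2$. Put $c_i=s_i-s_{i+1}$ for $i<m$, and $c_m=s_m+s_1$. The vectors $c_i,d_i$ form a basis, and the elements are $2d_i$ and $c_i\pm d_i\pm d_{i+1}$.

Negating $c_i$ is an automorphism that permutes four elements and fixes the rest. Doing this for subsets of $\{1,\dots,m-1\}$ gives $2^{m-1}$ distinct representations, at unbounded distance as $m$ grows.

The matroid is nongraphic, since contracting the cycle $b_1\dots b_m$ exposes a whirl. It is also 3-connected. In a partition into two nonspanning sets, each $K_4$ is spanned by one side, and both sides occur. So both sides span at least two of the $d_i$, giving $\lambda\ge2$.

**Vertical 5-connectivity is necessary.** Take a wheel with $m\ge4$ rim vertices and one negative rim edge. Replace each spoke by a positive and a negative link. This is the dual of the Möbius ladder on $2m$ vertices in the projective plane, with the contractible cycles balanced.

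The frame matroid of such a dual is the cographic matroid of the embedded graph [8]. The ladder is nonplanar, internally 4-connected and triangle-free. So our matroid is nongraphic and vertically 4-connected.

Switching signs at vertices makes any chosen rim edge $e$ the only negative rim edge. A swap then applies, with $\mathcal L$ consisting of all linkages. It changes exactly the stars of the centre and of the ends of $e$. This gives $m$ further representations. None is almost balanced, so no roll-up applies to them.

**Six is attained at every connectivity.** Let $t\ge5$. Let $\Gamma$ be a $t$-connected graph of girth at least $t$, on at least 15 vertices, with $t_1,\dots,t_4$ pairwise at distance at least $t$. Identify $t_1$ with $t_2$ and add $e=t_3t_4$. Declare a cycle balanced if it avoids $e$ and has an even number of edges from $\delta_\Gamma(t_1)$. This is one side of a swap with $\mathcal L=\emptyset$.

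Its matroid extends $M(\Gamma)$ by an element $e$ that is spanned exactly by the sets connecting all four $t_i$. This description is symmetric in the $t_i$. So each of the six choices of a pair to identify gives a representation, and none is almost balanced.

The matroid is vertically $t$-connected because its spanning restriction $M(\Gamma)$ is. It has no circuit of size less than $t$, so it is $t$-connected. If it were graphic, Whitney's theorem would make $e$ an edge added to $\Gamma$. Every path of $\Gamma$ between its ends would then contain all four $t_i$, which is impossible.

Thus the bound in Theorem 4 is sharp. The uniqueness result of [4] fails without the almost balanced hypothesis, however high the connectivity.

## References

1. N. Bowler, D. Funk and D. Slilaty, Describing quasi-graphic matroids, *European J. Combin.* 85 (2020); arXiv:1808.00489.
2. R. Chen, The 9-connected excluded minors for the class of quasi-graphic matroids, *SIAM J. Discrete Math.* 36 (2022).
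3. R. Chen, M. DeVos, D. Funk and I. Pivotto, Graphical representations of graphic frame matroids, *Graphs Combin.* 31 (2015), 2075–2086.
4. M. DeVos and D. Funk, Almost balanced biased graph representations of frame matroids, *Adv. in Appl. Math.* 96 (2018), 139–175; arXiv:1606.07370.
5. D. Funk, Controlling representations of frame matroids (joint work in progress with D. Mayhew), talk at CanaDAM, 2023.
6. B. Guenin, I. Pivotto and P. Wollan, Displaying blocking pairs in signed graphs, *European J. Combin.* 51 (2016).
7. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
8. D. Slilaty, On cographic matroids and signed-graphic matroids, *Discrete Math.* 301 (2005).
9. D. Slilaty, Bias matroids with unique graphical representations, *Discrete Math.* 306 (2006).
10. D. K. Wagner, Connectivity in bicircular matroids, *J. Combin. Theory Ser. B* 39 (1985).
11. H. Whitney, 2-isomorphic graphs, *Amer. J. Math.* 55 (1933).
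12. T. Zaslavsky, Biased graphs. II. The three matroids, *J. Combin. Theory Ser. B* 51 (1991).
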